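\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\uu}{\underline{u}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}[1]{\langle #1\rangle}
\DeclareMathOperator{\pv}{p.v.}

\begin{document}

\title[Continuum PAM with a half-Laplacian on the line]{The continuum parabolic Anderson model with a half-Laplacian on the whole line}
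\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how long the renormalized parabolic Anderson model $\partial_tu=-(-\Delta)^{1/2}u+\xi u$ can be solved when $\xi$ is a nonperiodic white noise on $\R$. Let $m=\|Q\|_{L^2}^2$, where $Q$ is the ground state of $(-\Delta)^{1/2}Q+Q=Q^3$. Started from the constant $1$, the mollified and renormalized solutions converge at times $t<2m$ and diverge at every time $t\ge2m$. For a Dirac mass the threshold is $4m$, and we compute it for every uniformly locally finite nonnegative initial measure. For other fractional powers of the Laplacian and in other dimensions, the threshold is infinite or zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi$ be a Gaussian white noise on $\R$, so that $\E\xi(x)\xi(y)=\delta(x-y)$, and write
\[
\Lambda f(x)=-(-\Delta)^{\frac12}f(x)=\frac1\pi\pv\int_\R\frac{f(x+h)-f(x)}{h^2}\,\dif h .
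\]
This paper concerns the fractional parabolic Anderson model (PAM) $\partial_tu=\Lambda u+\xi u$. The product $\xi u$ is not classically defined, so we regularize and renormalize it. Take a smooth $\rho\ge0$ with integral $1$ and support in $[-1,1]$. For $\eps\in(0,1]$ set $\rho_\eps=\eps^{-1}\rho(\cdot/\eps)$ and $\xi_\eps=\rho_\eps*\xi$, and let $u_\eps$ solve
\begin{equation}\label{eq:pam}
\partial_tu_\eps=H_\eps u_\eps,\qquad u_\eps(0,\cdot)=\uu,\qquad\text{where}\quad H_\eps=\Lambda+\xi_\eps-C_\eps,\quad C_\eps=\frac1\pi\log\frac1\eps .
\end{equation}
For each $\eps>0$ the solution is global (see Section~\ref{sec:mollified}). Dunlap \cite{Dun20} proved that $u_\eps$ converges at all times if $\xi$ is replaced by a \emph{periodic} white noise, and left open whether solutions can be constructed without periodicity. We show that they can, up to a finite deterministic time and no further.

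That time is expressed through the sharp Gagliardo--Nirenberg constant
\begin{equation}\label{eq:m}
m=\inf_{f\ne0}\frac{2\|(-\Delta)^{1/4}f\|_{L^2}^2\|f\|_{L^2}^2}{\|f\|_{L^4}^4}=\|Q\|_{L^2}^2,
\end{equation}
where $Q$ is the ground state of $-\Lambda Q+Q=Q^3$. It also depends on the decay of $\uu$. Fix $\sigma\in(\frac13,\frac12)$, and put $\la x=1+|x|$ and $I_k=(k-1,k+1)$. For a distribution $\uu$ and $k,l\in\Z$, define
\[
a_k=\sup\{|\uu(\phi)|:\phi\in\cC^\infty_{\mathrm c}(I_k),\ \|\phi\|_{\cC^\sigma}\le1\},\qquad w_l=\la l^{-2}\sum_{k\in\Z}\la{l-k}^{-2}a_k .
\]
We assume throughout that $0<\sup_ka_k<\infty$. This allows Dirac masses, bounded functions and, since $\sigma$ can be taken close to $\frac12$, all the data treated in \cite{Dun20}. Set
\begin{equation}\label{eq:Tstar}
T_*=\sup\Big\{t>0:\sum_{l\in\Z}w_l^{m/t}<\infty\Big\}.
\end{equation}
Since $c\la l^{-4}\le w_l\le C\la l^{-2}$, we have $2m\le T_*\le4m$. If $\uu$ is a function comparable to $\la x^{-a}$ with $a\in[0,2]$, then $T_*=(2+a)m$. If $\uu$ has compact support, then $T_*=4m$.

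\begin{thm}\label{thm:main}
The following statements hold as $\eps\to0$.
\begin{enumerate}
\item[(a)] The solution $u_\eps$ converges in probability in $\cC_{\mathrm{loc}}((0,T_*);\cC^\sigma_{\mathrm{loc}}(\R))$ to a limit $u_0$.
\item[(b)] If $\uu$ is a nonnegative measure, then for every $t_0>T_*$ and every compact $K\subset\R$,
\begin{equation}\label{eq:explode}
\inf_{t\ge t_0,\ x\in K}u_\eps(t,x)\to\infty\qquad\text{in probability.}
\end{equation}
\item[(c)] Suppose that $\uu$ is a function comparable to $\la x^{-a}$ with $a\in[0,2]$, or a nonnegative measure with $T_*=4m$. Then \eqref{eq:explode} also holds for $t_0=T_*$, and almost surely $u_0(t,\cdot)\to\infty$ locally uniformly as $t\uparrow T_*$.
\end{enumerate}
\end{thm}

Thus the solution started from $1$ has a finite limit if and only if $t<2m$, and the fundamental solution has one if and only if $t<4m$. Our second theorem shows that the half-Laplacian on the line is the borderline case among all fractional Laplacians.

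\begin{thm}\label{thm:other}
Let $d\ge1$ and $\alpha\in(0,2)$. Let $\xi$ be a white noise on $\R^d$, mollified as above, and let $U_\eps$ be the Feynman--Kac solution of $\partial_tU_\eps=-(-\Delta)^{\alpha/2}U_\eps+\xi_\eps U_\eps$ with $U_\eps(0,\cdot)=1$. Fix $t>0$ and $x\in\R^d$.
\begin{enumerate}
\item[(a)] If $\alpha>d$, then $U_\eps(t,x)$ converges in $L^q(\P)$ for every $q<\infty$.
\item[(b)] If $\alpha<d$, then $\displaystyle\eps^d\log U_\eps(t,x)\to\frac{d\|\rho\|_{L^2}^2}{2(d+\alpha)}\,t^2$ in probability.
\end{enumerate}
\end{thm}

Part (a) follows from standard facts about local times and is included for comparison. The limit in (b) is quadratic in $t$. Hence, when $\alpha<d$, no choice of constants $C_\eps$ gives $\e^{-C_\eps t}U_\eps(t,x)$ a positive finite limit at two different times.

For the ordinary Laplacian on $\R^2$, Hairer and Labb\'e \cite{HL15} obtained global solutions using exponential weights. Ferdinand, Mackowiak and Minguella \cite{FMM26} recently treated fractional Laplacians in the full subcritical regime. They work on the torus, and on $\R^d$ with the massive operator $(\mu^2-\Delta)^{\alpha/2}$, $\mu>0$, whose heat kernel decays exponentially. The massless operator on $\R^d$ is excluded there, and our theorems show that for white noise with $\alpha\le d$ it behaves differently. Gagliardo--Nirenberg constants are known to govern the eigenvalue tails of the planar Anderson Hamiltonian \cite{CvZ21,Mat22}, and the exponential moments of renormalized self-intersection local times of stable processes \cite{BCR05}. A lattice PAM with long jumps and a Weibull potential was studied by Molchanov and Zhang \cite{MZ12}.

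Formula \eqref{eq:Tstar} has a simple explanation. The top eigenvalue $\lambda_l$ of $H_\eps$ near a site $l$ exceeds $s$ with probability roughly $\e^{-ms}$. Paths that jump to $l$, stay there, and then jump to the initial datum contribute about $w_l\e^{t\lambda_l}$. The sum of these contributions is finite when $\sum_lw_l^{m/t}$ is.

To make this rigorous, we first study the equation on a circle, in Sections~\ref{sec:chg}--\ref{sec:circle}. There we use the exponential change of variables of \cite{HL15}, in the nonlocal form found in \cite{Dun20}, and obtain the eigenvalue tail from Gaussian isoperimetry. In Section~\ref{sec:conv} we write the equation on the line as a system of periodic equations with bounded couplings. We control this system by moments of order less than one, because $\e^{t\lambda_l}$ cannot be expected to be integrable for $t>m$. The time $T_*$ itself requires the polynomial correction to $\e^{-ms}$, which we bound from below in Section~\ref{sec:peaks}. The correction has two sources, translations of the optimal potential and the renormalization, as in the nonrigorous instanton computation of Br\'ezin and Parisi \cite{BP80} for the Laplacian. In Section~\ref{sec:explosion} we find that the solution is already infinite at $T_*$ because $m<\pi$. Section~\ref{sec:other} contains the proof of Theorem~\ref{thm:other}.

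For nonnegative data not covered by Theorem~\ref{thm:main}(c), we do not decide what happens at the single time $T_*$. Also, unlike \cite{Dun20}, we require $\rho\ge0$. This makes mollification a contraction of $L^2$, which enters the sharp constant.

\section{Preliminaries and notation}

The constants $c,C>0$ may change at each occurrence. They do not depend on $\eps$ unless we say so. We write $\T=\R/2\pi\Z$, and identify functions on $\T$ with periodic functions. The $L^2$ inner product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$. We put $\delta_hf(x)=f(x+h)-f(x)$, and $\Psi(z)$ is the probability that a standard Gaussian exceeds $z$.

\subsection{Function spaces}

We denote H\"older--Besov spaces by $\cC^\beta$ and $L^2$-based Sobolev spaces by $\cH^\beta$. Fix
\[
\gamma=\sigma+\tfrac12,\qquad\kappa\in(0,1-\gamma),\qquad\nu=\gamma+\kappa<1 .
\]
We use the following standard facts on $\T$; see \cite[Chapter 2]{BCD11}. We have $\cH^\gamma\subset\cC^\sigma$ and $\cC^{-\kappa/2}\subset\cH^{-\kappa}$, and multiplication is continuous from $\cC^\sigma\times\cC^{-\kappa/2}$ to $\cC^{-\kappa/2}$. Moreover, since $\|\delta_h(v^2)\|_{L^1}\le2\|v\|\|\delta_hv\|$, duality gives
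\begin{equation}\label{eq:dual}
|(Y,v^2)|\le C\|Y\|_{\cC^{-\kappa/2}}\|v\|\,\|v\|_{\cH^{1/2}} .
\end{equation}

Fix an even function $\chi\in\cC^\infty_{\mathrm c}(I_0)$, nonincreasing on $[0,\infty)$, whose translates $\chi_j=\chi(\cdot-j)$, $j\in\Z$, sum to $1$. Then $\chi=1$ near $0$, and $\chi\ge\frac12$ on $[-\frac12,\frac12]$.

\subsection{The ground state}

On $\R$ or $\T$, let
\[
\cE(f)=-(f,\Lambda f)=\frac1{2\pi}\iint\frac{(\delta_hf(x))^2}{h^2}\,\dif h\,\dif x,
\]
where $h$ always ranges over $\R$.

\begin{prop}[{\cite[Proposition 1.1 of the arXiv version]{FL13}}]\label{prop:Q}
The infimum in \eqref{eq:m} is attained by a positive even solution $Q\in\cH^2(\R)$ of $-\Lambda Q+Q=Q^3$, and $|Q(x)|+|xQ'(x)|\le C\la x^{-2}$.
\end{prop}

The equation shows that $Q$ is smooth. Comparing it with the Euler--Lagrange equation of \eqref{eq:m} gives $\cE(Q)=\|Q\|^2$ and $\|Q\|_{L^4}^4=2\|Q\|^2$. Hence $\|Q\|^2=m$ and $\|Q\|_{L^4}^4=2m$. For $f=(1+x^2)^{-1}$ we have $\cE(f)=\pi/4$, $\|f\|^2=\pi/2$ and $\|f\|_{L^4}^4=5\pi/16$. Therefore
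\begin{equation}\label{eq:mpi}
m\le4\pi/5<\pi .
\end{equation}

\begin{lem}\label{lem:GN}
There is a constant $C$ such that, for all $\phi\in L^2(\T)$ and $v\in\cH^{1/2}(\T)$,
\[
(\phi,v^2)\le\cE(v)+\Big(\frac{\|\phi\|^2}{2m}+C\Big)\|v\|^2 .
\]
\end{lem}

\begin{proof}
On $\R$ the inequality holds with $C=0$, because \eqref{eq:m} gives $(\phi,v^2)\le\|\phi\|\,\|v\|(2\cE(v)/m)^{1/2}$. Choose smooth $\psi_1,\psi_2$ on $\T$, each supported in a proper closed arc, with $\psi_1^2+\psi_2^2=1$. Regard $\psi_iv$ as a function on $\R$ supported in an interval of length less than $2\pi$. This changes $\cE(\psi_iv)$ by at most $C\|v\|^2$, since the kernels of $\Lambda$ on $\T$ and on $\R$ differ by a bounded function there. Apply the inequality on $\R$ to each $\psi_iv$ and add. It remains to note that
\[
\sum_i(\delta_h(\psi_iv))^2=(\delta_hv)^2+v\,v(\cdot+h)\sum_i(\delta_h\psi_i)^2,
\]
so that $\sum_i\cE(\psi_iv)\le\cE(v)+C\|v\|^2$ on $\T$.
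\end{proof}

\subsection{The mollified equation}\label{sec:mollified}

In this subsection constants may depend on $\eps$, on $\xi$, and on a time horizon $T$. The potential $V=\xi_\eps-C_\eps$ is smooth, and almost surely $|V(x)|\le C\sqrt{\log(2+|x|)}$. Put $\|f\|_{(b)}=\sup_k\la k^{-b}\|f\|_{L^2(I_k)}$. For $b\in[0,\frac12]$ and $t\le T$, the Cauchy semigroup $\e^{t\Lambda}$ is bounded for this norm. We also have
\[
\|\e^{t\Lambda}\uu\|_{(0)}\le Ct^{-\nu},\qquad\|Vf\|_{(b+\delta)}\le C\delta^{-1/2}\|f\|_{(b)}\quad(0<\delta\le1).
\]
Taking $\delta=1/(4n)$, we bound the $n$th term of the Duhamel series by $C^{n+1}n^{n/2}t^{n-\nu}/n!$ in the norm $\|\cdot\|_{(1/4)}$. Hence \eqref{eq:pam} has a mild solution with $\sup_{t\le T}t^\nu\|u_\eps(t)\|_{(1/4)}<\infty$ for all $T$, and the same estimate shows that it is unique in this class. This is what we mean by $u_\eps$.

If $\uu$ is a nonnegative measure, summing the series gives $u_\eps(t,x)=\int p_\eps(t,x,y)\,\uu(\dif y)$, where $p_\eps$ is the Feynman--Kac kernel of the Cauchy process with potential $V$. It is nonnegative, continuous and symmetric, and it satisfies the Chapman--Kolmogorov equation.

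\section{The change of variables}\label{sec:chg}

In this section and the next, $\xi$ is a white noise on either $\R$ or $\T$. We include a coupling constant $\theta\in[0,1]$, which will be needed in Section~\ref{sec:peaks}. Let $\e_3(z)=\e^z-1-z-z^2/2$, and define
\begin{gather*}
H_\eps^\theta=\Lambda+\theta\xi_\eps-\theta^2C_\eps,\qquad S_\eps=(1-\Lambda)^{-1}\xi_\eps,\qquad
Z_\eps=\frac1{2\pi}\int\frac{(\delta_hS_\eps)^2}{h^2}\,\dif h-C_\eps,\\
R_\eps^\theta=\frac1\pi\int\frac{\e_3(\theta\delta_hS_\eps)}{h^2}\,\dif h,\qquad
Y_\eps^\theta=\theta S_\eps+\theta^2Z_\eps+R^\theta_\eps,\qquad
\Xi_\eps v=\frac1\pi\int\frac{(\e^{\delta_hS_\eps}-1)\,\delta_hv}{h^2}\,\dif h .
\end{gather*}
We omit $\theta$ when it equals $1$, and often omit $\eps$. The first identity below is a variant of \cite[Lemma 3.1]{Dun20}, and the second is the usual ground state representation.

\begin{lem}
For smooth compactly supported $v$, we have
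\begin{align}
\e^{-S}H(\e^Sv)&=\Lambda v+\Xi v+Yv,\label{eq:conj}\\
(\e^{\theta S}v,H^\theta\e^{\theta S}v)&=-\frac1{2\pi}\iint\e^{\theta S(x)+\theta S(x+h)}\frac{(\delta_hv(x))^2}{h^2}\,\dif h\,\dif x+(\e^{2\theta S}Y^\theta,v^2).\label{eq:form}
\end{align}
\end{lem}

\begin{proof}
Let $\phi=\e^{\theta S}$. Since $\Lambda S=S-\xi_\eps$, expanding $\e^{\theta\delta_hS}-1$ gives $\phi^{-1}\Lambda\phi+\theta\xi_\eps-\theta^2C_\eps=Y^\theta$. Now divide the identities
\[
\delta_h(\phi v)=\phi\,\delta_hv+\delta_h\phi\,\delta_hv+v\,\delta_h\phi,\qquad
(\delta_h(\phi v))^2=\phi\,\phi(\cdot+h)(\delta_hv)^2+\delta_h\phi\,\delta_h(\phi v^2)
\]
by $h^2$ and integrate. On $\R$ the integrals converge because $\phi$ grows more slowly than any power.
\end{proof}

\section{Stability of the coefficients}

The convergence in the next lemma corresponds to \cite[Section 5]{Dun20}. We also need moment bounds and the nonperiodic case, so we give a proof in Fourier variables.

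\begin{lem}\label{lem:stoch}
For every $\psi\in\cC_{\mathrm c}^\infty$ and $q<\infty$,
\[
\sup_{\eps\in(0,1]}\E\big[\exp(q\|\psi S_\eps\|_{\cC^\sigma})+\|\psi Z_\eps\|^q_{\cC^{-\kappa/2}}\big]<\infty .
\]
As $\eps\to0$, the pair $(\psi S_\eps,\psi Z_\eps)$ converges in probability in $\cC^\sigma\times\cC^{-\kappa/2}$.
\end{lem}

\begin{proof}
Let $\mu$ be $(2\pi)^{-1}$ times Lebesgue measure on $\R$, or $(2\pi)^{-1}$ times counting measure on $\Z$, according to the setting. The stationary Gaussian field $S_0=(1-\Lambda)^{-1}\xi$ has spectral density $\la k^{-2}$ with respect to $\mu$. Thus
\begin{equation}\label{eq:incr}
\E(\delta_hS_\eps)^2\le\E(\delta_hS_0)^2\le C(|h|\wedge1).
\end{equation}
By Kolmogorov's and Fernique's theorems, the local H\"older norms of $S_0$ of any order below $\frac12$ have Gaussian tails. The claims for $S_\eps=\rho_\eps*S_0$ follow.

Next, $Z_\eps+C_\eps=\frac12\Lambda(S_\eps^2)-S_\eps\Lambda S_\eps$. This quadratic expression has symbol $\frac12(|k|+|l|-|k+l|)$, which lies between $0$ and $|k|\wedge|l|$. Its mean is
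\[
\int\frac{|k|}{\la k^2}|\hat\rho(\eps k)|^2\,\mu(\dif k)=\frac1\pi\log\frac1\eps+\text{const}+o(1).
\]
(On $\T$, compare the sum with the integral, using that the derivative of the integrand is $O(\la k^{-2})$ uniformly in $\eps$.) So $\E Z_\eps$ converges. By Wick's theorem, the spectral density of $Z_\eps-\E Z_\eps$ at frequency $n$ is at most
\[
2\int\frac{\mu(\dif k)}{(\la k\vee\la{n-k})^2}\le C\la n^{-1}.
\]
Since $|\hat\rho(\eps k)-1|\le C|\eps k|^\delta$, the same computation bounds the spectral density of the centered part of $Z_\eps-Z_{\eps'}$ by $C(\eps\vee\eps')^{2\delta}\la n^{-1+2\delta}$, for any $\delta\in(0,\frac12)$. Pairing this difference with a smooth test function rescaled to length $r\le1$ and unit mass therefore gives a variance of at most $C(\eps\vee\eps')^{2\delta}r^{-2\delta}$. Choose $\delta<\kappa/2$. Moments are equivalent in the second Wiener chaos, so the Kolmogorov criterion for distributions gives the moment bound and the Cauchy property in $\cC^{-\kappa/2}$.
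\end{proof}

\begin{lem}\label{lem:W}
On $\T$, the maps $(S,Z)\mapsto Y\in\cC^{-\kappa/2}$ and $(S,Z)\mapsto W=\Xi+Y\in\mathcal B(\cH^\gamma,\cH^{-\kappa})$ are locally Lipschitz on $\cC^\sigma\times\cC^{-\kappa/2}$. The norms of $Y$ and $W$ are at most $C\exp(C\|S\|_{\cC^\sigma})(1+\|Z\|_{\cC^{-\kappa/2}})$.
\end{lem}

\begin{proof}
We have $|\e_3(z)|\le|z|^3\e^{|z|}$, $|\e_3'(z)|\le z^2\e^{|z|}$ and $3\sigma>1$. Hence $S\mapsto R\in L^\infty$ is locally Lipschitz and obeys the stated bound. Minkowski's inequality gives
\[
\|\Xi v\|\le C\e^{C\|S\|_{\cC^\sigma}}\|v\|_{\cH^\gamma}\int\frac{|h|^{\sigma+\gamma}\wedge1}{h^2}\,\dif h,
\]
and $\sigma+\gamma>1$. Differences are estimated in the same way. Finally, multiplication by $Y$ maps $\cH^\gamma\subset\cC^\sigma$ into $\cC^{-\kappa/2}\subset\cH^{-\kappa}$.
\end{proof}

\section{Estimates on the circle}\label{sec:circle}

Here $\xi$ is a white noise on $\T$. Let $G_\eps(t)=\e^{tH_\eps}$, and let $\lambda_\eps$ be the positive part of the top eigenvalue of $H_\eps$. Thus $\|G_\eps(t)\|_{L^2\to L^2}\le\e^{t\lambda_\eps}$. Since $H_\eps$ is elliptic with smooth coefficients, $G_\eps(t)$ maps $L^2$ into $\cC^\infty$.

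\begin{prop}\label{prop:semigroup}
Fix $T<\infty$. As $\eps\to0$, the operators $t^\nu G_\eps(t)\colon L^2\to\cC^\sigma$ converge in probability in operator norm, uniformly in $t\in(0,T]$. Moreover, there are random variables $M_\eps\ge1$, with each moment bounded uniformly in $\eps$, such that
\begin{align}
\|G_\eps(t)\|_{L^2\to\cC^\sigma}&\le M_\eps t^{-\nu}\e^{t\lambda_\eps}&&\text{for }t\le T,\label{eq:smooth}\\
\|G_\eps(t)(\e^{S_\eps}\chi)-\e^{S_\eps}\chi\|_{L^\infty}&\le M_\eps t^{1-\nu}&&\text{for }t\le1/M_\eps .\label{eq:short}
\end{align}
\end{prop}

\begin{proof}
By \eqref{eq:conj}, $G(t)=\e^S\e^{t(\Lambda+W)}\e^{-S}$. Let $N=1+\|W\|_{\cH^\gamma\to\cH^{-\kappa}}$. As a map from $\cH^{-\kappa}$ to $\cH^\gamma$, the operator $\e^{t\Lambda}$ has norm at most $Ct^{-\nu}$. Between these spaces, the $n$th term of the Duhamel series for $\e^{t(\Lambda+W)}$ therefore has norm at most
\[
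t^{-\nu}\,\frac{C^{n+1}(Nt^{1-\nu})^n}{\Gamma((n+1)(1-\nu))}.
\]
It follows that $t^\nu\e^{t(\Lambda+W)}$ depends continuously on $W$, uniformly in $t\le T$. With Lemmas~\ref{lem:stoch} and~\ref{lem:W}, this proves the convergence.

The series also shows that $\|\e^{t(\Lambda+W)}\|_{\cH^{-\kappa}\to\cH^\gamma}\le Ct^{-\nu}$ for $t\le\tau=T\wedge N^{-1/(1-\nu)}$. This gives \eqref{eq:smooth} for $t\le\tau$, and for larger $t$ we write $G(t)=G(\tau)G(t-\tau)$. The bound \eqref{eq:short} follows from
\[
\e^{t(\Lambda+W)}\chi-\chi=\int_0^t\e^{r(\Lambda+W)}(\Lambda+W)\chi\,\dif r .
\]
We can take for $M_\eps$ a constant times a power of $N\exp\|S\|_{\cC^\sigma}$.
\end{proof}

\begin{prop}\label{prop:tail}
For every $q<m$, we have $\sup_{\eps\in(0,1]}\E\e^{q\lambda_\eps}<\infty$.
\end{prop}

\begin{proof}
Fix a small $\delta>0$. The event $\|S_0\|_{L^\infty}\le\delta$ has positive probability, since $S_0$ is a centered Gaussian element of $\cC(\T)$. On this event $\|S_\eps\|_{L^\infty}\le\delta$ for all $\eps$. By Lemmas~\ref{lem:stoch} and~\ref{lem:W}, there are therefore $K$ and $r_0$, independent of $\eps$, such that the set of noises
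\[
A_\eps=\{\|S_\eps\|_{L^\infty}\le\delta,\ \|\e^{2S_\eps}Y_\eps\|_{\cC^{-\kappa/2}}\le K\}
\]
has probability at least $\Psi(r_0)$.

Suppose that $\xi=\xi'+\phi$ with $\xi'\in A_\eps$ and $\|\phi\|\le r$. Build $S$ and $Y$ from $\xi'$, and let $f=\e^Sv$. By \eqref{eq:form} and \eqref{eq:dual},
\[
(f,H_\eps f)\le-(\e^{-2\delta}-\delta)\cE(v)+C_\delta\|v\|^2+(\e^{2S}\rho_\eps*\phi,v^2).
\]
Put $\vartheta=\e^{-2\delta}-\delta$ and apply Lemma~\ref{lem:GN} to $\vartheta^{-1}\e^{2S}\rho_\eps*\phi$, whose norm is at most $\vartheta^{-1}\e^{2\delta}r$. Since $\|v\|\le\e^\delta\|f\|$, we obtain
\[
\lambda_\eps\le\frac{\e^{6\delta}}{\vartheta}\cdot\frac{r^2}{2m}+C_\delta .
\]
Borell's isoperimetric inequality \cite{Bor75} says that $\xi$ fails to have such a decomposition with probability at most $\Psi(r-r_0)$. Hence $\E\e^{q\lambda_\eps}$ is bounded whenever $q<\vartheta\e^{-6\delta}m$, and $\delta$ is arbitrary.
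\end{proof}

\section{Convergence before the explosion time}\label{sec:conv}

We return to the line. Let $\xi^j$ be the $2\pi$-periodic extension of the restriction of $\xi$ to $[j-\pi,j+\pi)$. It is a white noise on $\T$, and $\xi^j_\eps=\xi_\eps$ on $I_j$. Let $G_j$, $\lambda_j$ and $M_j$ be the objects of Section~\ref{sec:circle} built from $\xi^j$, with $\eps$ suppressed. Write $\Pi f=\sum_{n\in\Z}f(\cdot+2\pi n)$, and define operators on $L^2(\T)$ by
\[
B_{jk}f=\Pi\,[\chi_j,\Lambda](\one_{I_k}f).
\]

\begin{lem}\label{lem:B}
We have $\|B_{jk}\|_{L^2\to L^2}\le C\la{j-k}^{-2}$.
\end{lem}

\begin{proof}
Let $f$ be supported in $I_k$. If $|j-k|\ge3$, then $[\chi_j,\Lambda]f=\chi_j\Lambda f$, which is supported in $I_j$ and bounded by $C\la{j-k}^{-2}\|f\|$. Suppose that $|j-k|\le2$. The Fourier kernel of the commutator at $(n,n')$ is bounded by $C|n-n'||\hat\chi(n-n')|$, so the commutator is bounded on $L^2(\R)$. For $|x-j|\ge4$ we also have $|[\chi_j,\Lambda]f(x)|\le C|x-j|^{-2}\|f\|$, so the sum defining $\Pi$ converges.
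\end{proof}

Put $u^j=\Pi(\chi_ju_\eps)$ and $\uu^j=\Pi(\chi_j\uu)$. For a path $\bj=(j_0,\dots,j_n)\in\Z^{n+1}$ with $n\ge0$, let
\[
\mathcal T_\bj(t)=\int_{\substack{r_0+\dots+r_n=t\\ r_i>0}}G_{j_0}(r_0)B_{j_0j_1}G_{j_1}(r_1)\cdots B_{j_{n-1}j_n}G_{j_n}(r_n)\uu^{j_n}\,\dif r_1\cdots\dif r_n .
\]

\begin{lem}\label{lem:paths}
For $\eps>0$ we have $u^j=\sum_{\bj:\,j_0=j}\mathcal T_\bj$ almost surely. For $t\le T$,
\begin{equation}\label{eq:path}
\|\mathcal T_\bj(t)\|_{\cC^\sigma}\le\frac{C^{n+1}}{n!}\,t^{n-2\nu}M_{j_0}M_{j_n}a_{j_n}\max_i\e^{t\lambda_{j_i}}\prod_{i=1}^n\la{j_{i-1}-j_i}^{-2}.
\end{equation}
If $\uu$ is locally square integrable, then $t^{n-2\nu}M_{j_n}a_{j_n}$ can be replaced by $t^{n-\nu}\|\uu^{j_n}\|$.
\end{lem}

\begin{proof}
Multiply \eqref{eq:pam} by $\chi_j$ and periodize. Since $\Pi$ commutes with $\Lambda$ and $u_\eps=\sum_k\one_{I_k}u^k$, we get
\[
\partial_tu^j=(\Lambda+\xi^j_\eps-C_\eps)u^j+\sum_kB_{jk}u^k .
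\]
The last term is in $L^1([0,T];L^2)$, so Duhamel's formula applies, and we iterate it. For fixed $\eps$ we have $\lambda_l\le\|\xi^l_\eps\|_{L^\infty}$, which is almost surely $O(\sqrt{\log(2+|l|)})$. Thus $\e^{T\lambda_l}=O(\la l^{1/4})$, and also $t^\nu\|u^l(t)\|=O(\la l^{1/4})$. Along a path, $\la{j_i}\le\la j\prod_{i'}\la{j_{i'-1}-j_{i'}}$, and $\la\cdot^{-3/2}$ is summable. So the remainder after $n$ iterations has $L^2$ norm at most $\tilde C^{n}/n!$ for a random $\tilde C$, which proves the expansion.

For \eqref{eq:path}, apply \eqref{eq:smooth} to the first factor and $L^2$ bounds to the middle ones. By symmetry of $G_k$ and \eqref{eq:smooth}, the last factor satisfies
\[
\|G_k(r)\uu^k\|\le CM_ka_kr^{-\nu}\e^{r\lambda_k}.
\]
For $n\ge1$, the integral of $r_0^{-\nu}r_n^{-\nu}$ over the simplex is $\Gamma(1-\nu)^2t^{n-2\nu}/\Gamma(n+1-2\nu)$. For $n=0$, write $G_j(t)=G_j(t/2)^2$. If $\uu^{j_n}\in L^2$, use the $L^2$ bound for the last factor too.
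\end{proof}

Let $\delta\in[0,\frac14]$ and $J(i)=\la i^{-2+\delta}$. The convolution powers of $J$ satisfy $J^{*n}\le C^nJ$ for all $n\ge0$. Bounding the maximum by a sum, we deduce that for any $C_1$ and any nonnegative sequence $(z_k)$,
\begin{equation}\label{eq:sum}
\sum_{\bj:\,j_0=j}\frac{C_1^n}{n!}\,z_{j_n}\max_i\e^{T\lambda_{j_i}}\prod_{i=1}^nJ(j_{i-1}-j_i)\le C\sum_{l,k}J(j-l)\,\e^{T\lambda_l}J(l-k)\,z_k .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Fix $j\in\Z$ and $T\in(m,T_*)$; constants may depend on both. Let $\|f\|_*=\sup_{t\le T}t^{2\nu}\|f(t)\|_{\cC^\sigma}$. It suffices to show that $u^j$ is Cauchy in probability for this norm. Each $\mathcal T_\bj$ is continuous in $t>0$. It is also a bounded multilinear function of finitely many of the $G_k$, measured in the norm $\sup_{r\le T}r^\nu\|G_k(r)\|_{L^2\to\cC^\sigma}$. By Proposition~\ref{prop:semigroup}, it is Cauchy in probability.

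To control the tail of the series, put $|\bj|=n+\max_i\la{j_i}$. Only finitely many paths have $|\bj|$ below a given bound. We therefore need only prove that, for some $\delta>0$, the variables
\[
\Sigma_\eps=\sum_{\bj:\,j_0=j}|\bj|^\delta\|\mathcal T_\bj\|_*
\]
are tight. The variable $M^*=\sup_k\la k^{-\delta}M_k$ has moments bounded uniformly in $\eps$, by a union bound. Also $|\bj|\le C^{n+1}\prod_i\la{j_{i-1}-j_i}$. So \eqref{eq:path} and \eqref{eq:sum} give
\[
\Sigma_\eps\le C(M^*)^2\sum_l\e^{T\lambda_l}\la l^{-2+\delta}\sum_k\la{l-k}^{-2+\delta}\la k^\delta a_k\le C(M^*)^2\sum_l\la l^{9\delta}w_l\e^{T\lambda_l}.
\]
In the last step we used $\la{l-k}^\delta\la k^\delta\le C\la l^{8\delta}$ for $|k|\le2\la l^4$. The other values of $k$ contribute at most $C\la l^{-2}\le C\la l^2w_l$ to the inner sum.

Choose $q\in(m/T_*,m/T)$, so that $q<1$. By subadditivity of $z\mapsto z^q$, Proposition~\ref{prop:tail}, and the bound $w_l\le C\la l^{-2}$,
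\[
\E\Big(\sum_l\la l^{9\delta}w_l\e^{T\lambda_l}\Big)^q\le C\sum_l\la l^{9\delta q}w_l^q\le C\sum_lw_l^{q(1-9\delta/2)}.
\]
By \eqref{eq:Tstar}, the last sum is finite if $\delta$ is small enough.
\end{proof}

\section{High peaks of the noise}\label{sec:peaks}

For a constant $K_0$, let $\mathcal P_l(s)$ be the event that some nonnegative $f\in\cC_{\mathrm c}^\infty(I_l)$ satisfies
\begin{equation}\label{eq:peak}
\|f\|=1,\qquad\|f\|_{L^\infty}^2<K_0s,\qquad(f,H_\eps f)>s-\frac1\pi\log s-K_0 .
\end{equation}
This event depends only on the restriction of $\xi$ to $(l-2,l+2)$.

\begin{prop}\label{prop:peak}
There are $K_0$, $s_0$ and $c>0$ such that $\P(\mathcal P_l(s))\ge c\,s\,\e^{-ms}$ for all $l\in\Z$, $s\ge s_0$ and $\eps\le s^{-2}$.
\end{prop}

\begin{proof}
We may take $l=0$. Constants in this proof do not depend on $s$.

\emph{Step 1: scaling.} Put $g=s^{-1/2}$ and $\eps'=s\eps\le g^2$, and let $\zeta=g\,\xi(\cdot/s)$, which is a white noise. Write $H^\theta[\zeta]=\Lambda+\theta\zeta_{\eps'}-\theta^2C_{\eps'}$. Since $C_\eps=C_{\eps'}+\frac1\pi\log s$, the function $f=s^{1/2}F(s\,\cdot)/\|F\|$ satisfies
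\[
(f,H_\eps f)=s\,\frac{(F,H^g[\zeta]F)}{\|F\|^2}-\frac1\pi\log s .
\]
It is thus enough to find, with the stated probability, a nonnegative $F\in\cC_{\mathrm c}^\infty(-s,s)$ such that
\begin{equation}\label{eq:goal}
\|F\|\ge1/C,\qquad\|F\|_{L^\infty}\le C,\qquad(F,(H^g[\zeta]-1)F)\ge-Cg^2 .
\end{equation}

\emph{Step 2: a peak at a given location.} Let $\varphi=Q\,\chi(2\,\cdot/s)$ and $b=\|\varphi^2\|$. By Proposition~\ref{prop:Q},
\[
|\varphi|+|\varphi'|\le C\la x^{-2},\qquad c\le b^2\le2m,\qquad\|\varphi-Q\|_{\cH^1}\le Cg^3 .
\]
In particular, the residual $\varrho=\Lambda\varphi+\varphi^3-\varphi$ satisfies $\|\varrho\|\le Cg^3$. For $|y|\le s/2$, define the standard Gaussian $X_y=(\zeta,\varphi^2(\cdot-y))/b$. We claim that there is an event $\mathcal G_y$, independent of $X_y$ and of probability at least $\frac12$, such that \eqref{eq:goal} can be satisfied on $\mathcal G_y\cap\{X_y\ge b/g\}$.

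By translation, we may assume that $y=0$. Enlarge the probability space by an independent standard Gaussian $X'$, and set $\zeta'=\zeta-(X_0-X')\varphi^2/b$. Then $\zeta'$ is a white noise independent of $X_0$, and $(\zeta',\varphi^2)=bX'$. If $X_0\ge b/g$, then pointwise
\begin{equation}\label{eq:shift}
g\zeta_{\eps'}\ge g\zeta'_{\eps'}+(1-gX'/b)\,\rho_{\eps'}*\varphi^2 .
\end{equation}
Build $S$, $Z$ and $R^\theta$ from $\zeta'_{\eps'}$. For $\theta\in[0,1]$, let $F_\theta=\e^{\theta S}\varphi$ and
\[
\Phi(\theta)=\big(F_\theta,\ [H^\theta[\zeta']+(1-\theta X'/b)\varphi^2-1]F_\theta\big).
\]
Direct differentiation gives
\[
\Phi(0)=(\varphi,\varrho),\qquad\Phi'(0)=2(S\varphi,\varrho)+(\zeta'_{\eps'}-\zeta',\varphi^2).
\]
Hence $|\Phi(0)|+\E|\Phi'(0)|\le C(g^3+\eps')\le Cg^2$.

To bound $\Phi''$, we use \eqref{eq:form} to write
\begin{align*}
\Phi(\theta)={}&-\frac1{2\pi}\iint\e^{\theta S(x)+\theta S(x+h)}\frac{(\delta_h\varphi(x))^2}{h^2}\,\dif h\,\dif x+\theta^2(Z,\e^{2\theta S}\varphi^2)\\
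&+\big(\theta S+R^\theta+(1-\theta X'/b)\varphi^2-1,\ \e^{2\theta S}\varphi^2\big).
\end{align*}
We bound the expected supremum over $\theta$ of the second derivative of each of the three terms. For the first term the bound is $C\cE(\varphi)\le C$, since $S$ is a stationary Gaussian field of bounded variance. For the second, we insert $1=\sum_k\chi_k$, and use Lemma~\ref{lem:stoch}, stationarity and $\|\chi_k\varphi^2\|_{\cC^\sigma}\le C\la k^{-4}$. For the third, note that $R^\theta$ and its first two $\theta$-derivatives are bounded by
\[
\int|\delta_hS|^3\e^{|\delta_hS|}h^{-2}\,\dif h .
\]
At each point this has bounded moments, by \eqref{eq:incr} and Minkowski's inequality. Altogether $\E\sup_\theta|\Phi''(\theta)|\le C$, and so $\E|\Phi(g)|\le Cg^2$.

Take $F=F_g$. Lemma~\ref{lem:stoch} and the decay of $\varphi$ bound all moments of $\|F\|_{L^\infty}$, $\|F\|$ and $\|F\|^{-1}$. When $X_0\ge b/g$, the inequality \eqref{eq:shift} yields
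\[
(F,(H^g[\zeta]-1)F)\ge\Phi(g)-(1+|X'|/b)\,\|F\|^2\,\|\rho_{\eps'}*\varphi^2-\varphi^2\|_{L^\infty},
\]
and the last norm is at most $C\eps'\le Cg^2$. The function $F$ and the right side depend only on $\zeta'$. Markov's inequality now provides the event $\mathcal G_0$.

\emph{Step 3: summing over locations.} We use a discretization as in Pickands's double sum method \cite{Pic69}. Let $z=b/g$. Let $\mathcal N$ be the number of $y\in g\Z\cap[-s/2,s/2]$ for which $\mathcal G_y$ occurs and $X_y\ge z$. Then $\E\mathcal N\ge cs^{3/2}\Psi(z)$.

Let $r(y)=\E X_0X_y$. The Fourier transform of $\varphi^2$ is bounded below on a fixed neighborhood of $0$. Therefore
\[
1-r(y)=\frac1{2\pi b^2}\int(1-\cos ky)\,|\widehat{\varphi^2}(k)|^2\,\dif k\ge c(y^2\wedge1).
\]
The function $\e^{z^2/2}\Psi(z)$ is decreasing. So, for $y-y'=ng$ and $r=r(ng)$,
\[
\P(X_y\ge z,\ X_{y'}\ge z)\le\Psi\big(z\sqrt{2/(1+r)}\big)\le\Psi(z)\e^{-z^2(1-r)/4}\le\Psi(z)\e^{-c(n^2\wedge s)}.
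\]
Summing gives $\E\mathcal N^2\le Cs^{3/2}\Psi(z)$. Since $z^2\le2ms$, we conclude that
\[
\P(\mathcal N>0)\ge\frac{(\E\mathcal N)^2}{\E\mathcal N^2}\ge cs^{3/2}\Psi(\sqrt{2ms})\ge c\,s\,\e^{-ms}.\qedhere
\]
\end{proof}

\section{Explosion}\label{sec:explosion}

We first show that, for a short time, the solution keeps some mass near its starting point.

\begin{lem}\label{lem:mass}
For each $\delta>0$ there is a tight family of random variables $N_\eps\ge1$ with the following property. If $k\in\Z$ and $N_{\eps,k}=N_\eps\la k^\delta$, then
\[
\int_{I_k}p_\eps(r,y,z)\,\dif z\ge\frac1{N_{\eps,k}}\qquad\text{whenever }|y-k|\le\tfrac12\text{ and }0<r\le\frac1{N_{\eps,k}}.
\]
\end{lem}

\begin{proof}
It suffices to prove, for each $q<\infty$, the statement for $k=0$ with a variable whose $q$th moment is bounded uniformly in $\eps$. Stationarity and a union bound with $q>1/\delta$ then give the lemma.

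Let $S$ be the field $S_\eps$ on $\T$ built from $\xi^0$, and let $L=\exp\|S\|_{L^\infty}$. Let $u$ solve \eqref{eq:pam} with initial datum $\e^S\one_{I_0}$. Lemma~\ref{lem:paths} is a pathwise statement, so it applies to this random datum. Fix $\tau\in(0,1)$ and let $r\le\tau\wedge M_0^{-1}$. We estimate the term $n=0$ by \eqref{eq:short}, and the others by the last assertion of Lemma~\ref{lem:paths} and \eqref{eq:sum}. For $|y|\le\frac12$ this gives
\[
L\int_{I_0}p_\eps(r,y,z)\,\dif z\ge\chi(y)u(r,y)\ge\frac1{2L}-r^{1-\nu}A,\qquad A=CM_0L\sum_l\la l^{-2}\e^{\tau\lambda_l}.
\]
The integral is thus at least $1/(4L^2)$ if also $r^{1-\nu}\le1/(4LA)$. The variables $L$ and $M_0$ have all moments. By Proposition~\ref{prop:tail}, any prescribed moment of $A$ is bounded when $\tau$ is small.
\end{proof}

The next lemma measures the contribution of a single peak.

\begin{lem}\label{lem:onepeak}
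Fix $t_0>0$. Let $s$ be large, $t\ge t_0-1/s$, $|x|\le\frac12$ and $|l|\ge2$. On the event $\mathcal P_l(s)$,
\begin{equation}\label{eq:onejump}
\int_{I_l}p_\eps(t,x,z)\,\dif z\ge cN_\eps^{-2}\la l^{-2}s^{-2-t_0/\pi}\e^{t_0s}.
\end{equation}
If in addition $|k-l|\ge2$ and $|y-k|\le\frac12$, then on the same event
\begin{equation}\label{eq:twojumps}
p_\eps(t,x,y)\ge cN_\eps^{-4}\la k^{-2\delta}\la l^{-2}\la{l-k}^{-2}s^{-3-t_0/\pi}\e^{t_0s}.
\end{equation}
\end{lem}

\begin{proof}
Let $D(r)$ be the Feynman--Kac semigroup of $H_\eps$ killed outside $I_l$. It is self-adjoint and positivity preserving on $L^2(I_l)$. Put $\ell=s-\frac1\pi\log s-K_0\in[0,s]$, and let $f$ satisfy \eqref{eq:peak}. Since $0\le f\le\sqrt{K_0s}$, Jensen's inequality for the spectral measure of $f$ gives
\begin{equation}\label{eq:jensen}
(1,D(r)1)\ge\frac{(f,D(r)f)}{K_0s}\ge\frac{\e^{r\ell}}{K_0s}.
\end{equation}

Start the Cauchy process at $z\in I_l$, and keep only the paths whose first exit from $I_l$ is a jump into $I_k$. By the strong Markov property and the Ikeda--Watanabe formula \cite{IW62},
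\[
p_\eps(t,z,y)\ge\int_0^t\Big[D(t-r)\int_{I_k}\frac{p_\eps(r,y',y)}{\pi(y'-\cdot)^2}\,\dif y'\Big](z)\,\dif r .
\]
By Lemma~\ref{lem:mass}, it follows that for any $t\ge1/s$,
\begin{equation}\label{eq:exit}
p_\eps(t,z,y)\ge\frac{c}{N_{\eps,k}\la{l-k}^2}\int_0^{1/(sN_{\eps,k})}[D(t-r)1](z)\,\dif r .
\end{equation}
To get \eqref{eq:onejump}, take $k=0$ and $y=x$, integrate over $z\in I_l$, and use \eqref{eq:jensen}. Here $\e^{(t-r)\ell}\ge cs^{-t_0/\pi}\e^{t_0s}$ whenever $r\le2/s$. To get \eqref{eq:twojumps}, write
\[
p_\eps(t,x,y)\ge\int_{I_l}p_\eps(t/2,z,x)\,p_\eps(t/2,z,y)\,\dif z .
\]
Apply \eqref{eq:exit} to both factors, and then apply \eqref{eq:jensen} to $(D(t/2-r)1,D(t/2-r')1)=(1,D(t-r-r')1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
The time $T_*$ and the hypotheses are invariant under integer translations, so we may take $K=[-\frac12,\frac12]$. In each case we will find deterministic numbers $s_l,A_l\to\infty$, indexed by the integers $l$ with $|l|$ large, such that
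\begin{equation}\label{eq:scheme}
\sum_ls_l\e^{-ms_l}=\infty,\qquad\text{and}\qquad\inf_{t\ge t_0-1/s_l,\ x\in K}u_\eps(t,x)\ge A_lN_\eps^{-4}\quad\text{on }\mathcal P_l(s_l).
\end{equation}

Let us first see why this suffices. The series diverges along some residue class modulo $4$, and along that class the events $\mathcal P_l(s_l)$ are independent. Given $l_0$ and $\eta>0$, Proposition~\ref{prop:peak} provides a finite set of indices $l$ with $|l|\ge l_0$ such that, for all small $\eps$, one of their events occurs with probability at least $1-\eta$. Since $N_\eps$ is tight, for all $A$ and $\eta$ there is a $\tau>0$ with
\begin{equation}\label{eq:final}
\liminf_{\eps\to0}\P\Big(\inf_{t\ge t_0-\tau,\ x\in K}u_\eps(t,x)\ge A\Big)\ge1-\eta .
\end{equation}
This implies \eqref{eq:explode}. When $t_0=T_*$, part (a) lets us pass to the limit in \eqref{eq:final} on $[T_*-\tau,T]$ for each $T<T_*$. Letting $T\uparrow T_*$, we find that $\liminf_{t\uparrow T_*}\inf_Ku_0(t,\cdot)\ge A$ with probability at least $1-\eta$. As $A$ and $\eta$ are arbitrary, this is the last assertion of (c).

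\emph{The case $t_0>T_*$.} Let $b_k=\uu([k-\frac12,k+\frac12))$, so that $b_k\le Ca_k$ and $a_k\le b_{k-1}+b_k+b_{k+1}$. Define
\[
\tilde w_l=\la l^{-2}\sum_{|k-l|\ge2,\ |k|\le\la l^4}\la{l-k}^{-2}b_k .
\]
For large $|l|$ we have $c\la l^{-4}\le\tilde w_l\le C\la l^{-2}$ and $w_l\le C(\tilde w_l+\tilde w_{l+3})$. Indeed, each $k$ is at distance at least $2$ from $l$ or from $l+3$, and the terms with $|k|\ge\frac12\la l^4$ contribute only $O(\la l^{-6})=o(w_l)$ to $w_l$.

Choose $t_1\in(T_*,t_0)$ and put $s_l=t_1^{-1}\log(1/\tilde w_l)$, which is comparable to $\log|l|$. Then $\sum_l\e^{-ms_l}=\sum_l\tilde w_l^{m/t_1}=\infty$ by \eqref{eq:Tstar}. Integrating \eqref{eq:twojumps} against $\uu$ gives \eqref{eq:scheme} with
\[
A_l=c\la l^{-8\delta}s_l^{-3-t_0/\pi}\,\tilde w_l^{\,1-t_0/t_1}.
\]
This tends to infinity if we take $4\delta<t_0/t_1-1$.

\emph{The case $t_0=T_*$.} Let $ms_l=\log|l|+2\log\log|l|$. Then $s_l\e^{-ms_l}$ is comparable to $1/(|l|\log|l|)$, which is not summable. If $\uu$ is comparable to $\la x^{-a}$, we use \eqref{eq:onejump} and $t_0/m=2+a\ge2$. If $T_*=4m$, we use \eqref{eq:twojumps} with one fixed $k$ such that $b_k>0$. In both cases \eqref{eq:scheme} holds with
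\[
A_l=c\big(|l|^{-1}s_l^{-1-m/\pi}\e^{ms_l}\big)^{t_0/m}\ge c(\log|l|)^{(1-m/\pi)t_0/m}.
\]
This tends to infinity by \eqref{eq:mpi}.
\end{proof}

\section{Other exponents and dimensions}\label{sec:other}

Let $X$ be the isotropic $\alpha$-stable process started at $0$, and let $E$ denote expectation over $X$. By stationarity we may take $x=0$, so that
\[
U_\eps=U_\eps(t,0)=E\exp\int_0^t\xi_\eps(X_r)\,\dif r .
\]

\begin{proof}[Proof of Theorem~\ref{thm:other}(a)]
Here $d=1<\alpha$, so $X$ has a jointly continuous local time $L_t$; see \cite{MR06}. Given $X$, the exponent $(\xi_\eps,L_t)$ is a centered Gaussian of variance at most $\|L_t\|^2$, and it converges in $L^2(\P)$ to $(\xi,L_t)$. By uniform integrability, it suffices to show that $\|L_t\|^2$ has all exponential moments. We have $\|L_t\|^2=2\int_0^t(L_t-L_r)(X_r)\,\dif r$. Jensen's inequality and the Markov property then give $E\e^{q\|L_t\|^2}\le E\e^{2qtL_t(0)}$. The right side is finite for every $q$, because Kac's moment formula gives $EL_t(0)^n\le C^nn!/\Gamma(1+n(1-1/\alpha))$.
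\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}(b)]
Let $v=\E\xi_\eps(0)^2=\eps^{-d}\|\rho\|^2$ and $q_0=d/(d+\alpha)$. We must show that $v^{-1}\log U_\eps\to q_0t^2/2$. We use the standard bound $\E\sup_{[-1,1]^d}|\xi_\eps|=O(\sqrt{v\log(1/\eps)})=o(v)$.

For the upper bound, Jensen's inequality and the tail of the stable law give
\[
U_\eps\le\frac1t\int_0^tE\e^{t\xi_\eps(X_r)}\,\dif r\le C\sum_{k\in\Z^d}\la k^{-d-\alpha}\exp\Big(t\sup_{k+[0,1]^d}\xi_\eps\Big).
\]
Let $q\in(q_0,1)$. Subadditivity and Gaussian concentration of the supremum yield $\E U_\eps^q\le\exp(q^2t^2v/2+o(v))$. By Markov's inequality, $\limsup v^{-1}\log U_\eps\le qt^2/2$ in probability. Now let $q\downarrow q_0$.

For the lower bound, fix a small $\delta>0$, and put $h=q_0tv$ and $R=\exp((1+\delta)h^2/(2dv))$. Choose $\eta\in(0,1)$, independent of $\eps$, so that $\xi_\eps(0)$ and $\xi_\eps(y)$ have correlation at least $1-\delta$ for $|y|\le\eta\eps$. On that ball, the part of $\xi_\eps$ independent of $\xi_\eps(0)$ has supremum $O(\sqrt v)=o(h)$ in probability, by scaling. Hence, for each $z$ and all small $\eps$,
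\[
\P\Big(\inf_{B(z,\eta\eps)}\xi_\eps\ge(1-2\delta)h\Big)\ge\tfrac12\Psi(h/\sqrt v)=\exp\big(-(1+o(1))h^2/(2v)\big).
\]
These events are independent for $z\in5\Z^d$. With probability tending to $1$, one of them occurs for some $z$ with $5\le|z|\le R$.

Consider the paths that first leave $B(0,1)$ before time $\delta t$, do so by jumping into $B(z,\eta\eps/2)$, and then stay in $B(z,\eta\eps)$ until time $t$. By the Ikeda--Watanabe formula and scaling, they have probability at least $cR^{-d-\alpha}\eps^d\exp(-C\eps^{-\alpha})$. Since $\alpha<d$, this is $R^{-d-\alpha}\e^{-o(v)}$. Thus, with probability tending to $1$,
\[
\log U_\eps\ge(1-\delta)(1-2\delta)th-(d+\alpha)\log R-o(v)=\Big[(1-\delta)(1-2\delta)-\frac{1+\delta}2\Big]q_0t^2v-o(v).
\]
Letting $\delta\downarrow0$ completes the proof.
\end{proof}

\end{document}
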